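# The length of a short curve along a Teichmüller geodesic, up to an additive error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rafi estimated the reciprocal of the minimal length of a curve along a Teichmüller geodesic, up to multiplicative and additive constants that depend on the surface. We give a formula with no multiplicative error. It holds for every curve at every time, and it involves only the two measured laminations that define the geodesic. The additive error is O(log |χ|) with an absolute constant, and this order is optimal for the formula. The new ingredient is a covering number on the boundary of the annular cover. We also show that the transverse measures cannot be omitted, even for minimal filling laminations.

## 1. Introduction

Let $S$ be an oriented surface of finite type with Euler characteristic $\chi<0$, and put
$$L=\log(1+|\chi|).$$
**Throughout, $C$ and the constants in $O(\cdot)$ are absolute. They do not depend on $S$.**

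Let $\mu^+,\mu^-$ be measured laminations that together fill $S$. By Gardiner–Masur [GM], $e^t\mu^+$ and $e^{-t}\mu^-$ correspond to the vertical and horizontal foliations of an integrable holomorphic quadratic differential on a Riemann surface $X_t$. The path $t\mapsto X_t$ is a Teichmüller geodesic, and every Teichmüller geodesic arises this way.

Fix an essential, non-peripheral simple closed curve $\alpha$. Let $\ell_t$ be its hyperbolic length on $X_t$, and put
$$\ell_{\min}=\inf_t\ell_t,\qquad a^\pm=i(\alpha,\mu^\pm).$$
If $a^+a^->0$, the *balance time* $t_\alpha$ is defined by $e^{t_\alpha}a^+=e^{-t_\alpha}a^-$.

### Previous results

The main theorem of Rafi [R05, Theorems 1.1 and 6.1] states that
$$1/\ell_{\min}\asymp 1/\ell_{t_\alpha}\asymp K_\alpha .$$
Here $K_\alpha$ is the larger of the relative twisting about $\alpha$ and the logarithm of an intersection number in $S\setminus\alpha$. The proof builds on Minsky's flat and expanding annuli [M]. There are three main later refinements.

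- Rafi [R07, Theorem 1.2] showed that $1/\ell_s\succ1/\ell_t$ when $s$ lies between $t_\alpha$ and $t$.
- Choi, Rafi and Series [CRS, §5] estimated $1/\ell_t$ at every time at which $\alpha$ is short. Their estimate uses the twisting and the flat sizes of the adjacent thick pieces. See also [R14, §3].
- Lenzhen and Rafi [LR] proved that length is quasi-convex along the geodesic.

Each of these estimates has an unspecified multiplicative error depending on $S$. To my knowledge, no general formula with only an additive error was known, even on a fixed closed surface.

### The invariant

Let $A$ be the annular cover of $S$ associated with $\alpha$. It has two circles at infinity, $\partial_1A$ and $\partial_2A$. Lift the geodesic laminations $\mu^\pm$ to $A$. A leaf other than the core is *crossing* if it joins the two circles, and *returning* if both its ends lie on the same circle.

If $a^+a^->0$, let $T$ be the least intersection number of a crossing leaf of $\mu^+$ with a crossing leaf of $\mu^-$. This is Rafi's relative twisting.

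A returning leaf cuts off a disc from $A$. This disc meets the boundary in an open interval, which we call the *shadow* of the leaf. The *depth* of a returning leaf is the transverse measure of the set of returning leaves of the same lamination whose shadows contain its shadow.

**Definition.** For $x,y>0$, let $N_j(x,y)\in\{2,3,\dots,\infty\}$ be the least number of shadows needed to cover $\partial_jA$, using only leaves of $\mu^+$ of depth at least $x$ and leaves of $\mu^-$ of depth at least $y$.

The function $N_j$ is nondecreasing in each variable. It does not depend on any conformal or flat structure. Put
$$\Phi(t)=\frac2\pi\sum_{j=1}^2\int_{\max(e^ta^+,\,e^{-t}a^-)}^\infty\frac{dr}{r\,N_j(e^{-t}r,e^tr)}$$
and
$$W(t)=\begin{cases}\dfrac{T}{2\cosh 2(t-t_\alpha)}&\text{if }a^+a^->0,\\[2mm] w\,e^{\pm2t}/a^{\mp}&\text{if }a^\pm=0,\end{cases}$$
where $w\ge0$ is the weight of $\alpha$ in $\mu^\pm$.

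### Results

**Theorem A.** For every $S$, $\mu^\pm$, $\alpha$ and $t$,
$$-2\;\le\;\frac{\pi}{\ell_t}-W(t)-\Phi(t)\;\le\; CL .$$

In particular, $\ell_t\sim\pi/(W(t)+\Phi(t))$ whenever $L\ell_t\to0$, uniformly over surfaces, geodesics, curves and times.

Suppose $a^+a^->0$, and let $\omega$ be an essential arc in $S\setminus\alpha$ with endpoints on $\alpha$. A lift of $\omega$ to the universal cover joins two lifts of $\alpha$. Let $i(\omega,\mu^\pm)$ be the measure of the leaves separating them, and put
$$K(\omega)=\max\{1,\ i(\omega,\mu^+)/a^+,\ i(\omega,\mu^-)/a^-\}.$$

**Corollary B.** Suppose $a^+a^->0$.

1. The minimal length satisfies
$$\frac\pi{\ell_{\min}}=\frac{\pi}{\ell_{t_\alpha}}+O(L)=\frac T2+\frac2\pi\sum_{j=1}^2\int_1^\infty\frac{dr}{r\,N_j(ra^+,ra^-)}+O(L).$$
2. If $s$ lies between $t_\alpha$ and $t$, then $1/\ell_s\ge1/\ell_t-CL$.
3. If $\omega_j$ is an essential arc leaving $\alpha$ on side $j$, for $j=1,2$, then
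$$\frac\pi{\ell_{\min}}\le\frac T2+\frac1\pi\log\big(K(\omega_1)K(\omega_2)\big)+CL.$$
4. If $\mu^\pm$ are replaced by measures $\nu^\pm$ with $\mu^\pm\le\nu^\pm\le e^\delta\mu^\pm$, then $\pi/\ell_{\min}$ changes by at most $2\delta/\pi+CL$.

If instead $a^+=0$ and $\alpha$ is not a leaf of $\mu^+$, the integral formula for $\pi/\ell_{\min}$ holds with $T=0$ and with $N_j(0^+,ra^-)$ in the integrand.

Part 1 is the additive form of Rafi's theorem. The last sentence covers curves that are never balanced, which are excluded in [R05, Remark 6.2].

**Theorem C.** On every closed surface of genus at least 4 there are $\mu^\pm$ and $\alpha$ with
$$\frac\pi{\ell_0}-W(0)-\Phi(0)\ge\frac{L}{2\pi}-C.$$

Our formula uses the transverse measures, whereas $K_\alpha$ depends only on the supports. The measures are in fact needed.

**Theorem D.** On every closed surface of genus at least 2 there are a curve $\alpha$ and a constant $c>0$ with the following property. For every $\varepsilon>0$ there is a pair of minimal filling laminations such that $\ell_{\min}\ge c$ for one choice of transverse measures and $\ell_{\min}<\varepsilon$ for another.

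So the measure independence asserted in [R05, Corollary 1.2] does not hold as stated, and neither does the comparison with $K_\alpha$. The pigeonhole argument in [R05, Theorem 5.6] finds one strip that is crossed many times, while the intersection number there is defined as a minimum. Parts 3 and 4 of Corollary B give valid replacements.

I claim no priority for noticing that the characterization needs amending. Minsky and Modami [MM, §5.1] mention the failure of a related criterion in terms of subsurface projections, citing work that I have not been able to consult. From [R05] we use only Theorem 1.3 and Lemma 3.8, which are unaffected.

**Outline.** Section 2 identifies $N_j$ with the number of corners of a right-angled polygon in the flat metric. A length–area argument then gives the lower bound (§3). For the upper bound, we control the quadratic differential on most circles of the hyperbolic collar (§4) and count corners by the argument principle (§5). Sections 6–8 prove the remaining statements.

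## 2. Heights and polygons

Replacing $\mu^\pm$ by $e^{\pm t}\mu^\pm$, it suffices to prove Theorem A at $t=0$. We drop $t$ from the notation and write $q$ for the differential on $X$, with no normalization of area. Put $a=\max(a^+,a^-)$ and $N_j(r)=N_j(r,r)$, so that
$$\Phi=\frac2\pi\sum_j\int_a^\infty\frac{dr}{rN_j(r)}.$$

### Standard facts

On the universal cover $\tilde X$, let $d$ be the flat distance. Let $d^\pm(p,p')$ be the infimum of the $\mu^\pm$-measures of paths from $p$ to $p'$. A leaf of either foliation is *regular* if it does not run into a zero or a puncture. All but countably many leaves are regular. We use the following standard facts; see [St], [Le], [MS] and [K, Chapter 11].

**(F1)** The completion of $(\tilde X,d)$ is CAT(0), and its geodesics minimize both transverse measures. Hence $\max(d^+,d^-)\le d\le d^++d^-$.

**(F2)** The metric quotient of $(\tilde X,d^\pm)$ is an $\mathbb R$-tree $\mathcal T^\pm$. The deck transformation $\gamma$ corresponding to $\alpha$ has translation length $a^\pm$ on it. A regular leaf of $\mu^\pm$ is the full preimage of a point of $\mathcal T^\pm$. Its two sides map to the two complementary components of that point.

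**(F3)** A regular leaf has the same ideal endpoints as a leaf of the corresponding geodesic lamination. This straightening preserves transverse measure. All but countably many geodesic leaves come from exactly one regular leaf; we call the others *exceptional*. In $A=\tilde X/\langle\gamma\rangle$, each regular leaf is closed, crossing or returning.

**(F4)** No leaf of $\mu^+$ shares an ideal endpoint with a leaf of $\mu^-$. Otherwise the laminations would share a minimal component and would not fill.

Let $F\subset A$ be the maximal open flat cylinder homotopic to the core. Let $M$ be its modulus, with $M=0$ if $F$ is empty. Then
$$|W-M|\le 3/2. \tag{1}$$
Indeed, if $a^+a^-=0$ then $W=M$. Otherwise, a vertical and a horizontal crossing leaf meet $M(a^+/a^-+a^-/a^+)=2M\cosh 2t_\alpha$ times in the closed, possibly degenerate, cylinder, up to an error of 1. By Gauss–Bonnet they meet at most twice outside it [R05, Lemma 3.8]. This gives (1).

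### Heights

For $p\in A$ with lift $\tilde p$, define the *heights*
$$h^\pm(p)=\tfrac12\big(d^\pm(\tilde p,\gamma\tilde p)-a^\pm\big).$$
This is the distance in $\mathcal T^\pm$ from $\tilde p$ to the subtree $\operatorname{Min}^\pm(\gamma)$, which is the axis or the fixed set of $\gamma$. The function $h^\pm$ is constant on leaves of $\mu^\pm$ and convex along regular leaves of $\mu^\mp$. Both heights vanish on flat geodesic representatives of the core, and in particular on $F$.

By (F1), for $x,y>0$ the inequalities $h^+<x$, $h^-<y$ define a nonempty, open, convex, $\gamma$-invariant subset of the completion of $\tilde X$. Paths in this set can be pushed off the completion points. Therefore
$$\{h^+<x,\ h^-<y\}\subset A\ \text{ is connected and contains a loop homotopic to the core.}\tag{2}$$

Call a positive number *generic* if it is neither the height of a non-regular leaf nor the depth of an exceptional leaf. This excludes only countably many numbers. For a regular returning leaf $\lambda$, let $D_\lambda\subset A$ be the open disc it cuts off.

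**Lemma 1.** The following hold for either foliation.

(a) If $\lambda$ is regular and returning, then $h^\pm=h^\pm(\lambda)+d^\pm(\cdot,\tilde\lambda)$ on a lift $\tilde D_\lambda$. In particular, $\tilde D_\lambda$ misses $\operatorname{Min}^\pm(\gamma)$.

(b) A regular leaf of positive height is returning. Near each of its points, $h^\pm$ is a constant plus a signed transverse flat coordinate.

(c) For generic $x$, the set $\{h^\pm>x\}$ is the disjoint union of the discs $D_\lambda$ of the leaves of height $x$. These leaves have depth at least $x$. Every shadow of depth at least $x$ lies in the shadow of one of them.

*Proof.* (a) The half-planes $\tilde D_\lambda$ and $\gamma\tilde D_\lambda$ are disjoint. So for $p\in\tilde D_\lambda$, the tree geodesic from $p$ to $\gamma p$ passes through $\tilde\lambda$ and then through $\gamma\tilde\lambda$.

(b) A closed leaf has height zero. So does a crossing leaf, since it meets all the loops in (2). For a regular leaf of positive height, a short perpendicular segment embeds isometrically in the tree, with one half on each side of the leaf. The subtree $\operatorname{Min}^\pm(\gamma)$ lies on one side. This gives the local form.

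(c) A point of the tree of height greater than $x$ is separated from $\operatorname{Min}^\pm(\gamma)$ by exactly one point of height $x$, which is a regular leaf. With (a) and (b), this proves the first assertion.

It also follows that the height of a regular returning leaf is the measure of the leaves whose discs contain it. So its height is at most its depth, with equality unless it straightens to an exceptional leaf.

Suppose a shadow has depth greater than $x$. The regular leaves whose shadows contain it are nested and have total measure greater than $x$. One of them therefore has height greater than $x$, and so lies in a disc of height $x$. A shadow of depth exactly $x$ belongs, by genericity, to a regular leaf of height $x$. ∎

### Polygons

For generic $x,y$, put
$$P(x,y)=\{h^+\le x,\ h^-\le y\}.$$
By Lemma 1(b), near a boundary point this set is a half-plane or a quadrant. It is therefore the closure of the set in (2), and so it is connected.

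Let $U_j(x,y)$ be the union of the discs $D_\lambda$ adjacent to $\partial_jA$, where $\lambda$ is vertical of height $x$ or horizontal of height $y$. Then
$$A\setminus P(x,y)=U_1(x,y)\sqcup U_2(x,y).$$
The closures of $U_1$ and $U_2$ are disjoint, because the loop in (2) separates them.

**Lemma 2.** For generic $x,y$, the number $N_j(x,y)$ is finite if and only if $U_j=U_j(x,y)$ contains a neighbourhood of the $j$-th end of $A$. In that case $\partial U_j$ is a simple closed polygon homotopic to the core, and it avoids the zeros of $q$. It has exactly $N_j(x,y)$ sides, alternately vertical and horizontal. Each corner has angle $\pi/2$ on the side of $P(x,y)$.

*Proof.* By Lemma 1(c), in computing $N_j(x,y)$ we may use only vertical leaves of height $x$ and horizontal leaves of height $y$. If finitely many of their shadows cover $\partial_jA$, then their discs cover a neighbourhood of that end.

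Conversely, suppose $U_j$ contains such a neighbourhood. Then $\partial U_j$ is compact. By the local description of $P(x,y)$, it is a disjoint union of simple closed polygons with the stated angles. Both $U_j$ and the interior of its complement are connected, and $A$ is planar, so there is only one polygon. It separates the ends of $A$. It has corners, because a closed leaf has height zero.

Let $\lambda_1,\dots,\lambda_m$ be the leaves containing its sides, in cyclic order. They are distinct, since by convexity of the heights each meets $P(x,y)$ in an interval. Convexity also shows that the two rays of $\lambda_i$ beyond its side stay in $D_{\lambda_{i-1}}$ and $D_{\lambda_{i+1}}$ respectively. Hence $\bigcup_iD_{\lambda_i}$ is open and closed in $U_j$, and so equals $U_j$.

It follows that the closures of the $m$ shadows cover $\partial_jA$. Each endpoint of $\lambda_i$ lies in the closed shadow of a neighbouring leaf, and hence in its open shadow by (F4). Thus $N_j(x,y)\le m$.

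Finally, consider the ray of $\lambda_{i+1}$ inside $D_{\lambda_i}$. It exits the $j$-th end. It meets none of the other discs that make up $U_j$, because discs of the same foliation and height are disjoint. So every finite cover must use $\lambda_i$. Thus $N_j(x,y)\ge m$. ∎

## 3. The lower bound

The modulus of $A$ is $\pi/\ell$. It equals the extremal length of the family of paths joining the two ends. We bound it below with an explicit metric.

Put
$$E=\sqrt{(h^+)^2+(h^-)^2}.$$
In a flat chart, $h^+$ and $h^-$ are 1-Lipschitz functions of the two coordinates separately. So $E$ is 1-Lipschitz. The set $\{E>0\}$ is the disjoint union of the open sets $V_j=\bigcup_{x,y}U_j(x,y)$, and it is disjoint from $F$.

For each $j$, choose a generic $r_j$ with $N_j(r_j)<\infty$. If there is none, omit that $j$. Set
$$\phi_j(r)=\frac{2}{\pi (r+2a)N_j(r)},\qquad Z=M+\sum_j\int_0^{r_j}\phi_j(r)\,dr .$$
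Multiply the flat metric by $\phi_j(E)$ on $V_j\cap\{E<r_j\}$, by the reciprocal of the circumference of $F$ on $F$, and by zero elsewhere.

**Length.** A path joining the ends crosses $F$, which contributes at least $M$. By (2), it contains points where $E$ is arbitrarily small. Near the $j$-th end it lies in $U_j(r_j,r_j)$, where $E>r_j$. So its part in $V_j$ has length at least $\int_0^{r_j}\phi_j$. Its total length is at least $Z$.

**Area.** The cylinder contributes $M$. We split $V_j\cap\{E<r_j\}$ according to which heights vanish.

Where both heights are positive, the Lipschitz map $(h^+,h^-)$ has Jacobian of absolute value 1 almost everywhere, by Lemma 1(b). The preimages in $V_j$ of a generic pair $(x,y)$ are the corners of $\partial U_j(x,y)$. By Lemma 2 there are $N_j(x,y)\le N_j(\sqrt{x^2+y^2})$ of them. In polar coordinates, this part therefore has area at most
$$\int_0^{r_j}\phi_j(r)^2\,\frac\pi2\,rN_j(r)\,dr .$$

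Next, we claim that for generic $r$ the vertical set $\{h^+=r,\ h^-=0\}$ has flat length at most $2a^-$. Only countably many of its points lie on non-regular horizontal leaves, and we ignore these.

- If $a^->0$, the horizontal leaves of height zero are parametrized, with their transverse measure, by the circle $\operatorname{Min}^-(\gamma)/\langle\gamma\rangle$ of length $a^-$. Along each regular one, $h^+$ is the distance to a subtree along a tree geodesic. So it takes the value $r>0$ at most twice.
- If $a^-=0$, a regular horizontal leaf of height zero is closed, so $h^+=0$ on it.

This proves the claim. Similarly, $\{h^+=0,\ h^-=r\}$ has length at most $2a^+$. By the coarea formula, the part where one height vanishes has area at most $\int_0^{r_j}4a\,\phi_j^2$.

Since $N_j\ge2$, we have $\frac\pi2rN_j(r)+4a\le1/\phi_j(r)$. So the total area is at most $Z$.

It follows that $\pi/\ell\ge Z$. Take the supremum over the $r_j$. Since $N_j$ is nondecreasing and at least 2,
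$$\int_0^\infty\frac{dr}{(r+2a)N_j(r)}\ge\int_{2a}^\infty\frac{dr}{rN_j(r)}\ge\int_a^\infty\frac{dr}{rN_j(r)}-\frac{\log2}2 .$$
Hence $\pi/\ell\ge M+\Phi-\frac2\pi\log2$. In particular $\Phi$ is finite. Together with (1), this proves the lower bound in Theorem A.

## 4. The differential in the hyperbolic collar

Identify $A$ conformally with
$$\{\zeta=s+i\theta:\ |s|<\pi^2/\ell,\ \theta\in\mathbb R/2\pi\mathbb Z\},$$
with $\partial_2A$ on the right. The hyperbolic density is $\rho=\frac{\ell}{2\pi}\sec\frac{\ell s}{2\pi}$.

Put $b=\pi^2/\ell-\pi$. We may assume $b\ge2$, since otherwise the upper bound in Theorem A is trivial. The cylinder $B=\{|s|<b\}$ embeds in $X$, by the collar lemma [B, Chapter 4] and the inequality $\arctan\sinh x\le x$. On $B$ we have
$$|(\log\rho)'|\le\frac{\ell}{2\pi}\cot\frac\ell2\le\frac1\pi .$$

Write $q=f(\zeta)\,d\zeta^2$ and $v=\log|f|$. Let $\Sigma_s$ be the circle with first coordinate $s$, and let $J(s)$ be the mean of $v$ on it. By Jensen's formula, $J$ is convex and piecewise linear. Its right derivative $n(s)$ is an integer that jumps by the number of zeros on $\Sigma_s$. If there are no such zeros, $n(s)$ is the winding number of $f$ along $\Sigma_s$. Since $B$ embeds in $X$, it contains at most $2|\chi|$ zeros, counted with multiplicity.

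In this section, integrals over subsets of $B$ are Euclidean. The next proof uses the truncation method familiar from elliptic equations with measure data [BG].

**Lemma 3.** For every cylinder $Q=\{|s-s_0|<1\}\subset B$,
$$\int_Q|v-J|\le C|\chi| .$$
Moreover, $|n|\le C|\chi|$ on $(-b,b)$.

*Proof.* The function $u=\log(|f|/\rho^2)$ descends to $X$. It tends to $-\infty$ at the zeros. It also tends to $-\infty$ at the punctures, since the poles are at most simple. Away from the zeros its hyperbolic Laplacian is $-2$. For a regular value $c$, Green's formula gives
$$\int_{\{u=c\}}|\nabla u|=2\operatorname{Area}_{\rm hyp}\{u>c\}\le4\pi|\chi| .$$
By the coarea formula, for all $c\in\mathbb R$ and $k>0$,
$$\int_{\{|u-c|<k\}}|\nabla u|^2\le8\pi|\chi|k .$$
This integral is conformally invariant, and $Q$ embeds in $X$.

Let $c$ be a median of $u$ on $Q$, and let $u_k$ be $u-c$ truncated at $\pm k$. Then $u_k$ has median zero. The Sobolev–Poincaré inequality on the fixed cylinder $Q$ gives
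$$\|u_k\|_{L^4(Q)}\le C\|\nabla u_k\|_{L^2(Q)}\le C\sqrt{|\chi|k}.$$
So $Q\cap\{|u-c|\ge k\}$ has area at most $C|\chi|^2/k^2$. Integrate this bound over $k\ge|\chi|$, and use the area of $Q$ for smaller $k$. We get $\int_Q|u-c|\le C|\chi|$.

The function $v-u=2\log\rho$ has bounded oscillation on $Q$. So $\int_Q|v-c'|\le C|\chi|$ for some constant $c'$. Averaging over circles gives the same bound for $J-c'$, and the first claim follows.

Since $J$ is convex, the $L^1$ bound on $J-c'$ gives $|n(s_0)|\le C|\chi|$. Finally, $n$ varies by at most $2|\chi|$ on $(-b,b)$. ∎

We will twice use the following fact.

**(Decay)** Let $H$ be a real or complex harmonic function on $\{s_1\le s\le s_2\}$, with mean zero on every circle and $|H|\le C|\chi|$. Then $|H|\le1/100$ at distance at least $C'L$ from both ends, where $C'$ depends only on $C$.

Indeed, the $m$-th Fourier coefficient satisfies $H_m''=m^2H_m$. It is therefore bounded by $C|\chi|\big(e^{-|m|(s-s_1)}+e^{-|m|(s_2-s)}\big)$. Now sum over $m\ne0$.

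The next lemma is a minimum modulus estimate outside an exceptional set, in the style of Borel and Cartan.

**Lemma 4.** There is a measurable set $G\subset(-b,b)$ of measure at least $2\pi^2/\ell-CL$ with the following property. If $\sigma\in G$ and $k=1+|n(\sigma)|$, then
$$|v-J(\sigma)|\le4k\qquad\text{on the band }\ |s-\sigma|\le1/k .$$

*Proof.* Let $\zeta_i$ be the zeros in $B$, listed with multiplicity, and let $s_i=\operatorname{Re}\zeta_i$. Put
$$g_i=\log|1-e^{\zeta-\zeta_i}|-\max(s-s_i,0),\qquad \psi(x)=-\log(1-e^{-x}).$$
Each $g_i$ has mean zero on every circle, and $|g_i|\le\psi(|s-s_i|)$. The function $\psi$ is integrable on $(0,\infty)$.

The function $H=v-J-\sum_i g_i$ is harmonic on $B$ and has mean zero on every circle. By Lemma 3, $\int_Q|H|\le C|\chi|$ for every $Q$. The mean value property gives $|H|\le C|\chi|$ for $|s|\le b-1$. By (Decay), there is $b'$ with $b-CL\le b'\le b$ such that
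$$|v-J(s)|\le1+\sum_i\psi(|s-s_i|)\qquad\text{for }|s|\le b'. \tag{3}$$

The function $\Lambda=\operatorname{sign}(n)\log(1+|n|)$ is nondecreasing on $(-b,b)$. By Lemma 3, the measure $d\Lambda$ on this interval has mass at most $CL$. Let $G$ be the set of $\sigma$ with $|\sigma|\le b'-1$ and
$$d\Lambda([\sigma-x,\sigma+x])\le x/4\qquad\text{for all }x>0 .$$
By the Hardy–Littlewood weak type inequality, $G$ has the required measure.

Fix $\sigma\in G$. If $\Lambda$ differs from $\Lambda(\sigma)$ by $y$, then $n$ differs from $n(\sigma)$ by at most $k(e^y-1)$. Applying this on both sides of $\sigma$ gives
$$\#\{i:|s_i-\sigma|\le x\}\le k(e^{x/4}-1).$$
For $x=2/k$ the right side is less than 1. So $|s_i-\sigma|>2/k$ for every $i$.

If $|s-\sigma|\le1/k$, it follows that $|J(s)-J(\sigma)|\le1$ and $|s-s_i|\ge|\sigma-s_i|/2$. Since $-\psi'(y)=1/(e^y-1)$,
$$\sum_i\psi(|s-s_i|)\le\int_0^\infty\frac{\#\{i:|s_i-\sigma|\le2y\}}{e^y-1}\,dy\le k\int_0^\infty\frac{dy}{e^{y/2}+1}=2k\log2 .$$
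Now (3) gives $|v-J(\sigma)|\le2+2k\log2\le4k$. ∎

**Lemma 5.** The interval $I_0=\{s\in(-b,b):n(s)=0\}$ has length at most $2\pi M+CL$.

*Proof.* Over the interior of $I_0$, the function $f$ has no zeros and has winding number zero. So $f=ce^\varphi$, where $c$ is a constant and $\varphi$ is holomorphic with mean zero on every circle. We have $\operatorname{Re}\varphi=v-J$.

Lemma 3 and the interior gradient estimate for harmonic functions give $|\varphi'|\le C|\chi|$ at distance at least 1 from the ends of $I_0$. Hence $|\varphi|\le C|\chi|$ there. By (Decay), $|\varphi|\le1/100$ on a subcylinder of length at least $|I_0|-CL$.

On this subcylinder write $\sqrt f=c'(1+\eta)$, where $c'$ is the mean of $\sqrt f$ on circles. Then $|\eta|\le1/20$, and $\eta$ has mean zero on circles. So $\eta$ has a single-valued primitive $\Xi$ with mean zero on circles, and $|\Xi|<1$.

The map $\zeta\mapsto\zeta+\Xi(\zeta)$ is injective on the covering strip, because $|\Xi'|<1$. It commutes with translation by $2\pi i$. It therefore embeds the subcylinder in $\mathbb C/2\pi i\mathbb Z$, moving points by less than 1. Since $q=c'^2\,d(\zeta+\Xi)^2$, we obtain a flat cylinder of modulus at least $(|I_0|-CL)/2\pi$. It is contained in $F$. ∎

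## 5. The upper bound

Put $R(s)=e^{J(s)/2}$. Let $\sigma\in G$ and $k=1+|n(\sigma)|$. Lemma 4 has two consequences for flat lengths.

- The circle $\Sigma_\sigma$ has length at most $2\pi e^{2k}R(\sigma)\le e^{4k}R(\sigma)$.
- Every essential loop in $A$ that meets $\Sigma_\sigma$ has length at least $k^{-1}e^{-2k}R(\sigma)\ge e^{-3k}R(\sigma)$. Indeed, such a loop either leaves the band $|s-\sigma|\le 1/k$ or goes around it.

**Lemma 6.** Suppose $\sigma_1,\sigma_2\in G$ and
$$1\le n(\sigma_1)\le n(\sigma_2)\le2n(\sigma_1),\qquad \sigma_1+24\le s\le\sigma_2-24 .$$
If $r=R(s)$ is generic, then $r>a$ and $N_2(r)\le2n(\sigma_2)$.

*Proof.* Write $n_1=n(\sigma_1)$. Then $R(\sigma_1)\le re^{-12n_1}$ and $R(\sigma_2)\ge re^{12n_1}$. The values of $k$ at $\sigma_1$ and $\sigma_2$ are at most $2n_1$ and $3n_1$ respectively.

The circle $\Sigma_{\sigma_1}$ therefore has length less than $r$. By (F1), $2h^\pm+a^\pm<r$ on it. Thus $a<r$ and $\Sigma_{\sigma_1}\subset P(r,r)$.

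For $p\in\Sigma_{\sigma_2}$ we have $d(\tilde p,\gamma\tilde p)\ge re^{3n_1}>6r$. For $p\in P(r,r)$, on the other hand,
$$d(\tilde p,\gamma\tilde p)\le2h^+(p)+2h^-(p)+a^++a^-\le6r .$$
So the connected set $P(r,r)$ misses $\Sigma_{\sigma_2}$ and lies to its left. Hence $U_2(r,r)$ contains everything to the right of $\Sigma_{\sigma_2}$. By Lemma 2, $\Gamma=\partial U_2(r,r)$ is a polygon with $N_2(r)$ corners, and it lies to the left of $\Sigma_{\sigma_2}$.

Parametrize $\Gamma$ as a curve $\zeta(\cdot)$ homotopic to a circle with $\theta$ increasing. It is simple and essential in a Euclidean cylinder, so its tangent $\zeta'$ has total turning zero. The set $P(r,r)$ is on its left, so it turns left by $\pi/2$ at each corner.

The argument of $f(\zeta)\zeta'^2$ is constant on each side and increases by $\pi$ at each corner. So $f$ has winding number $N_2(r)/2$ along $\Gamma$. Since $f$ is holomorphic between $\Gamma$ and $\Sigma_{\sigma_2}$, the argument principle gives $N_2(r)/2\le n(\sigma_2)$. ∎

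Put $G_2=G\cap\{n\ge1\}$ and $G_1=G\cap\{n\le-1\}$. We claim that
$$|G_j|\le4\int_a^\infty\frac{dr}{rN_j(r)}+CL. \tag{4}$$
By the symmetry $\zeta\mapsto-\zeta$, it suffices to treat $j=2$. We may assume $m=|G_2|>48$.

For $0<\tau<m$, put
$$s(\tau)=\inf\{s:|G_2\cap(-\infty,s]|\ge\tau\}.$$
This map sends Lebesgue measure on $(0,m)$ to Lebesgue measure on $G_2$. It also satisfies $s(\tau+24)\ge s(\tau)+24$. For $24<\tau<m-24$, let
$$\Delta(\tau)=\log n(s(\tau+24))-\log n(s(\tau-24))\ge0 .$$
By Lemma 3, $0\le\log n(s(\tau))\le CL$. So the integral of $\Delta$ telescopes to at most $CL$.

For almost every such $\tau$, writing $s=s(\tau)$, we have
$$\mathbf 1_{\{R(s)>a\}}\,\frac{2n(s)}{N_2(R(s))}\ge1-2\Delta(\tau).$$
This is trivial if $\Delta(\tau)\ge1/2$. Otherwise Lemma 6 applies with $\sigma_1=s(\tau-24)$ and $\sigma_2=s(\tau+24)$, and the left side is at least $e^{-\Delta(\tau)}$.

On $\{n\ge1\}$ the function $R$ is strictly increasing, and $dR/R=n\,ds/2$. Therefore
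$$4\int_a^\infty\frac{dr}{rN_2(r)}\ge\int_{G_2}\mathbf 1_{\{R>a\}}\frac{2n(s)}{N_2(R(s))}\,ds\ge m-48-2\int\Delta\ge m-CL .$$
This proves (4).

Combining Lemma 4, Lemma 5 and (4),
$$\frac{2\pi^2}{\ell}\le|I_0|+|G_1|+|G_2|+CL\le2\pi M+2\pi\Phi+CL .$$
Divide by $2\pi$ and use (1). This completes the proof of Theorem A. ∎

**Remark.** The embedded collar $B$ has modulus $\pi/\ell-1$. So $\pi/\ell-1\le1/\operatorname{Ext}(\alpha)\le\pi/\ell$, and $W+\Phi$ also computes the reciprocal of extremal length up to $O(L)$.

## 6. Proof of Corollary B

The following lemma will also be used in §7.

**Lemma 7.** Let $\omega$ be an essential arc in $S\setminus\alpha$ with endpoints on $\alpha$, leaving $\alpha$ on side $j$. Lift it to an arc from the hyperbolic axis $\tilde\alpha$ of $\gamma$ to the axis of a conjugate $\gamma'$. Suppose that $K\ge1$ and that, for both signs,
$$d^\pm\big(\operatorname{Min}^\pm(\gamma),\operatorname{Min}^\pm(\gamma')\big)\le Ka .$$
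Then
$$\int_a^\infty\frac{dr}{rN_j(r)}\le\frac12\log K+2 .$$

*Proof.* The elements $\gamma$ and $\gamma'$ of the surface group do not commute, so they freely generate a free group. Hence the lines $\gamma'^k\tilde\alpha$, for $k\ne0$, are distinct from $\tilde\alpha$ and pairwise distinct modulo $\langle\gamma\rangle$. They all bound the same lifted component of $S\setminus\alpha$. So they cut off pairwise disjoint open intervals $I_k\subset\partial_jA$. Also,
$$d^\pm\big(\operatorname{Min}^\pm(\gamma),\gamma'^k\operatorname{Min}^\pm(\gamma)\big)\le(2K+|k|)a. \tag{5}$$

Let $r$ be generic with $N_j(r)<\infty$. Choose $N_j(r)$ points that cut $\partial_jA$ into closed arcs, each contained in the shadow of a leaf of height $r$.

Suppose $I_k$ contains none of these points. Then both ends of $\gamma'^k\tilde\alpha$ lie in the shadow of a lifted leaf $\tilde\lambda$ of height $r$. Apply Lemma 1(a) to $\gamma'^k\gamma\gamma'^{-k}$. It shows that, in the corresponding tree, $\gamma'^k\operatorname{Min}^\pm(\gamma)$ lies in the closure of $\tilde D_\lambda$. The height there is at least $r$, so (5) gives $r\le(2K+|k|)a$.

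Thus every $I_k$ with $0<|k|<r/a-2K$ contains one of the chosen points. For $r\ge6Ka$ this gives
$$N_j(r)\ge2(r/a-2K-1)\ge r/a .$$
Using $N_j\ge2$ for smaller $r$, the integral is at most $\frac12\log(6K)+\frac16$. ∎

*Proof of Corollary B.* A change of variable gives
$$\Phi(t)=\frac2\pi\sum_j\int_1^\infty\frac{dr}{r\,N_j\big(r\max(a^+,e^{-2t}a^-),\ r\max(e^{2t}a^+,a^-)\big)} .$$
Since $N_j$ is monotone, $\Phi$ is nondecreasing for $t\le t_\alpha$ and nonincreasing for $t\ge t_\alpha$. The same is true of $W$. Parts 1 and 2 now follow from Theorem A.

If $a^+=0$ and $\alpha$ is not a leaf of $\mu^+$, then $W=0$ and $\Phi$ is nondecreasing on $\mathbb R$. Monotone convergence as $t\to\infty$ gives the last assertion of the corollary.

For part 3, shift time so that $a^+=a^-=a$. By Lemma 1, almost every point of the tree segment between $\operatorname{Min}^\pm(\gamma)$ and $\operatorname{Min}^\pm(\gamma')$ is a leaf separating the two lifts of $\alpha$. So Lemma 7 applies with $K=K(\omega_j)$. Combine it with part 1.

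For part 4, note that $T$ and the shadows are unchanged. The ratio of the depth of a leaf to $a^\pm$ changes by a factor between $e^{-\delta}$ and $e^\delta$. So each of the two functions $r\mapsto N_j(ra^+,ra^-)$ is at most the other evaluated at $e^\delta r$. Since $N_j\ge2$, each integral in part 1 changes by at most $\delta/2$. ∎

## 7. Proof of Theorem C

Let $m\ge2$. Let $X$ be the hyperelliptic surface of genus $m+2$ defined by
$$y^2=(m^2z^2-1)(z-1)\big(1-(z/2)^{2m+2}\big).$$
Let $q$ be the pullback to $X$ of
$$\frac{m^2(1-z)^{2m}\,dz^2}{(m^2z^2-1)\big(1-(z/2)^{2m+2}\big)} .$$
This differential is regular at infinity, and its poles are simple and lie at branch points. So $q$ is holomorphic.

Let $\beta',\alpha,\beta$ be the simple closed curves lying over $[-2,-1/m]$, $[-1/m,1/m]$ and $[1/m,1]$ respectively. Each of $\beta$ and $\beta'$ crosses $\alpha$ once. The annulus $1/m<|z|<1$ lifts to an annulus homotopic to $\alpha$, so
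$$\frac\pi\ell\ge\frac{\log m}{2\pi}\ge\frac L{2\pi}-C .$$
It remains to show that $W+\Phi\le C$.

**The curves $\alpha$ and $\beta$ have bounded flat length.** On $[-1/m,1]$ the flat density is at most $2me^{-mz}|m^2z^2-1|^{-1/2}$. So the two curves have total length at most
$$4\int_{-1}^\infty e^{-u}|u^2-1|^{-1/2}\,du<\infty .$$

**The number $a$ is bounded below.** Any loop homotopic to $\alpha$ meets $\beta'$, at a point lying over some $z_0\in[-2,-1/m]$. The disc $|z-z_0|<1/m$ contains at most one branch point. So the components of its preimage are discs, and the loop must leave them. On this disc,
$$|1-z|^m\ge m|z_0|,\qquad|m^2z^2-1|^{1/2}\le3m|z_0|,\qquad|1-(z/2)^{2m+2}|^{1/2}\le3 ,$$
where the first estimate follows from Bernoulli's inequality. So the flat density is at least $m/9$, and the loop has length at least $1/9$. By (F1), $a\ge1/18$.

Since $\beta$ crosses the flat cylinder of $\alpha$, these two bounds give $M\le C$. By (1), $W\le C$.

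Now regard $\beta$, with each of its two orientations, as an arc leaving one side of $\alpha$. The corresponding conjugates of $\gamma$ are $\beta\gamma\beta^{-1}$ and $\beta^{-1}\gamma\beta$. Both heights of the point $\alpha\cap\beta$ are at most half the length of $\alpha$. So the tree distances in Lemma 7 are at most the sum of the lengths of $\alpha$ and $\beta$. The lemma thus applies on both sides with an absolute constant $K$, and $\Phi\le C$. ∎

## 8. Proof of Theorem D

**Step 1: weighted multicurves.** The configuration is modelled on the examples in [R05, §7]. Let $\alpha$ bound a one-holed torus $Y$, and let $\xi^+,\xi^-\subset Y$ be curves crossing once.

For each sign, choose a nonseparating curve $\eta^\pm$ in $S\setminus\xi^\pm$ such that $\eta^\pm$ and $\alpha$ fill $S\setminus\xi^\pm$. The image of any nonseparating curve under a high power of a pseudo-Anosov map of that subsurface will do. For $w\ge1$, put
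$$\mu_w^\pm=\eta^\pm+w\,\xi^\pm .$$

These two laminations fill $S$. Indeed, a measured lamination that has zero intersection with both $\xi^+$ and $\xi^-$ lies in $S\setminus\xi^+$ and does not cross $\alpha$. If it is nonzero, it must then cross $\eta^+$.

The numbers $a^\pm=i(\alpha,\eta^\pm)$ are positive and independent of $w$. The flat length of $\alpha$ at time 0 is at most $a^++a^-$. Every curve crossing $\alpha$ crosses $\xi^+$ or $\xi^-$, so its flat length is at least $w$.

Rafi's collar lemma [R05, Theorem 1.3] says that if $\beta$ crosses $\alpha$ and has hyperbolic length at most $\lambda$, then the ratio of the flat length of $\beta$ to that of $\alpha$ is bounded in terms of $\lambda$ and $S$. If $\ell_0\ge\varepsilon$, Bers' theorem on pants decompositions provides such a $\beta$ with $\lambda=\lambda(\varepsilon,S)$, and so $w$ is bounded. Hence
$$\ell_0\to0\quad\text{as }w\to\infty .$$

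**Step 2: approximation by minimal laminations.** We use a Baire category argument, in the spirit of Gabai's construction of non-uniquely ergodic laminations [G].

Let $\mathcal P$ be the set of pairs $(u\xi,u'\xi')$, where $u,u'>0$ and $\xi,\xi'$ are disjoint curves whose union does not separate $S$. Let $\overline{\mathcal P}$ be its closure in $(\mathcal{ML}\setminus\{0\})^2$. This is a locally compact Hausdorff space, and hence a Baire space. For each curve $\beta$, consider the open set
$$O_\beta=\{(\nu,\nu')\in\overline{\mathcal P}:\ i(\nu,\beta)+i(\nu',\beta)>0\}.$$

We show that $O_\beta$ is dense. Take $(u\xi,u'\xi')\in\mathcal P\setminus O_\beta$. By symmetry we may assume $\beta\ne\xi'$. Choose a curve $\kappa$ in the connected surface $S\setminus\xi'$ that crosses both $\xi$ and $\beta$. Put $\xi_k=\tau_\xi^k\tau_\kappa(\xi)$, where $\tau$ denotes a Dehn twist. Then $(\xi_k,\xi')\in\mathcal P$, and $\xi_k\to\xi$ projectively. Moreover,
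$$i(\xi_k,\beta)=i(\kappa,\xi)\,i(\kappa,\beta)>0 .$$
This proves density.

By Baire's theorem, $\bigcap_\beta O_\beta$ is dense in $\overline{\mathcal P}$. Let $(\nu,\nu')$ lie in this intersection. Then $i(\nu,\nu')=0$, so $\nu+\nu'$ is a measured lamination. It crosses every curve, so it is minimal and filling. Hence $\nu$ and $\nu'$ have the same minimal filling support.

**Step 3: conclusion.** Given $\varepsilon$, choose $w$ such that $\ell_0<\varepsilon$ for $(\mu_w^+,\mu_w^-)$. For each sign, approximate $(\eta^\pm,\xi^\pm)\in\mathcal P$ by a pair $(\nu^\pm,\nu'^\pm)$ from Step 2. Then $\nu^\pm+\nu'^\pm$ is close to $\mu_1^\pm$, and $\nu^\pm+w\nu'^\pm$ is close to $\mu_w^\pm$. These two measures have the same minimal filling support.

Filling is an open condition on pairs, and the Gardiner–Masur correspondence is a homeomorphism. So, for a close enough approximation, the pair $\nu^\pm+w\nu'^\pm$ has $\ell_{\min}\le\ell_0<\varepsilon$.

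Likewise, for the pair $\nu^\pm+\nu'^\pm$, the length of $\alpha$ at the balance time is at least half the corresponding length for $(\mu_1^+,\mu_1^-)$. By Corollary B(1), this pair has $\ell_{\min}\ge c$, where $c>0$ does not depend on $\varepsilon$. ∎
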